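\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pr}{Problem}
\newtheorem*{cross}{Crossing Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The second modulus of Bernstein polynomials]{The best constant in the preservation of the second modulus by Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1993 Cottin and Gonska proved that $\omega_2(B_nf,h)\le C\,\omega_2(f,h)$ with an absolute constant $C$. P\u{a}lt\u{a}nea showed in 1998 that the least such constant lies between $2$ and $3$. We prove that it equals $319/128$. The tools are a coupling of three binomial laws and a sign-change comparison of the binomial law with the Poisson law of the same mean. The upper bound extends to the Sz\'asz--Mirakyan operators.
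\end{abstract}

\subjclass[2020]{Primary: 41A44; Secondary: 41A10, 41A36, 60E15}
\keywords{Bernstein polynomials, second modulus of smoothness, global smoothness preservation, best constant, binomial distribution}
\maketitle

\section{Introduction}

For $f\in C[0,1]$, $n\in\mathbb N$ and $0<h\le\frac12$ put
\begin{align*}
B_nf(x)&=\sum_{i=0}^n\binom ni x^i(1-x)^{n-i}f\Bigl(\frac in\Bigr),\\
\omega_2(f,h)&=\sup\bigl\{|f(x-t)-2f(x)+f(x+t)|:\ 0<t\le h,\ x\pm t\in[0,1]\bigr\}.
\end{align*}
The following question originates in the work of Cottin and Gonska \cite{CG}.

\begin{pr}
Find the least constant $C$ such that
\begin{equation}\label{eq:problem}
\omega_2(B_nf,h)\le C\,\omega_2(f,h)
\end{equation}
for all $f\in C[0,1]$, $n\in\mathbb N$ and $0<h\le\frac12$.
\end{pr}

Cottin and Gonska obtained $C\le4.5$, Zhou \cite{Z} showed that $C>1$, and Adell and P\'erez-Palomares \cite{AP} proved $C\le4$. To our knowledge, the best bounds so far are $2\le C\le3$, due to P\u{a}lt\u{a}nea \cite{P98}; see \cite{PS} for more general operators. We show that
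\[
C=\frac{319}{128}=2.4921875 .
\]
This value is approached for $n=8$ and $h\uparrow\frac12$.

We first fix some notation. Throughout, $\kappa=63/128$, so that the claim is $C=2+\kappa$. The binomial law is denoted by $B(n,p)$. Call $V\in C[0,\ell]$ \emph{admissible} if $V(0)=0$, $V(\ell-y)=V(y)$ for all $y$, and
\begin{equation}\label{eq:adm}
V(y)\le1+\tfrac12\bigl(V(y-s)+V(y+s)\bigr)\qquad(0<s\le1,\ y\pm s\in[0,\ell]).
\end{equation}
For $\lambda>0$ put $K(0,\lambda)=-2$, and for $m\ge1$ put
\[
K(m,\lambda)=\sup_V\E V(2A/\lambda)-2,\qquad A\sim B(m,\tfrac12),
\]
where $V$ runs over the admissible functions on $[0,2m/\lambda]$.

We shall see that a second difference of $B_nf$ is controlled by an average of $2+K(m,\lambda)$ over a binomially distributed $m$. The individual terms are unbounded, so the averaging is essential. We carry it out by comparison with the Poisson law, using an elementary sign-change principle of the kind found in Karlin--Novikoff \cite{KN} and Ohlin \cite{O}.

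\begin{cross}
Let $\rho_m\ge0$.
\begin{enumerate}
\item[(a)] Let $(a_m)_{m\ge k}$ be summable with $\sum a_m\le0$, and suppose that $a_m\le0$ for $m<m_*$ and $a_m\ge0$ for $m\ge m_*$. If $(\rho_m)_{m\ge k}$ is nonincreasing, then $\sum\rho_ma_m\le0$.
\item[(b)] If $\sum_{m=i}^{k-1}a_m\ge0$ for $i=0,\dots,k-1$ and $\rho_0\le\dots\le\rho_{k-1}$, then $\sum_{m<k}\rho_ma_m\ge0$.
\end{enumerate}
\end{cross}

Part (a) follows from $\rho_ma_m\le\rho_{m_*}a_m$, and part (b) is Abel summation. The upper bound for $C$ rests on the next theorem.

\begin{thm}\label{th:key}
Let $M$ have a binomial or a Poisson law with mean $\lambda>0$. Then
\[
\E K(M,\lambda)\le\kappa .
\]
\end{thm}

Section~\ref{s2} gives pointwise bounds for admissible functions. They are averaged in Section~\ref{s3}, which ends with the proof of Theorem~\ref{th:key}. Section~\ref{s4} solves the Problem, and Section~\ref{s5} treats the Sz\'asz--Mirakyan operators. Two steps of Section~\ref{s3} use finite tables. Each entry is the value of an explicit formula, rounded in the safe direction.

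\section{Admissible functions --- pointwise bounds}\label{s2}

Let $V$ be admissible on $[0,\ell]$ and put $W=V-2$. Then $W$ also satisfies \eqref{eq:adm}. Taking $s=y$ gives the doubling inequality
\begin{equation}\label{eq:double}
W(y)\le\tfrac12W(2y)\qquad(0<y\le\min\{1,\ell/2\}).
\end{equation}
Define $\delta$ on $[0,1]$ as follows: $\delta(0)=\delta(1)=2$, $\delta(i/2^\nu)=2^{1-\nu}$ for odd $i$ and $\nu\ge1$, and $\delta=0$ elsewhere.

Part (i) of the first lemma is the two-point case of an estimate of P\u{a}lt\u{a}nea \cite{P95}. Part (ii) is the classical doubling argument behind Whitney's inequality \cite{W}.

\begin{lem}\label{l:basic}
\textup{(i)} $V(y)\le y(\ell-y)+2$ on $[0,\ell]$.

\textup{(ii)} If $\ell\le2$, then $W(\ell\xi)\le-\delta(\xi)$ for $0\le\xi\le1$.
\end{lem}

\begin{proof}
(i) Let $y\le\ell/2$ be the smallest point at which $e(y)=V(y)-y(\ell-y)$ is maximal. If $y\ge1$, then \eqref{eq:adm} gives $e(y)\le\frac12(e(y-1)+e(y+1))$, which contradicts the choice of $y$. If $0<y<1$, then $e(y)\le1+\frac12e(2y)$, so $e(y)\le2$. Finally, $e(0)=0$.

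(ii) By \eqref{eq:double} and symmetry, $\max W\le0$. The bound at dyadic points follows from $W(\ell)=-2$ by induction on $\nu$.
\end{proof}

\begin{lem}\label{l:long}
Let $\ell=2+\eps$ with $0<\eps\le1$, and let $\Gamma=\max\{0,\max W\}$. Then
\begin{equation}\label{eq:side}
W(y)\le\Gamma\min\{y,\ \ell/2-y\}\qquad(0<y\le1).
\end{equation}
Moreover,
\[
\Gamma\le\frac2{2-\eps},\qquad\Gamma\le\frac43,\qquad
\Gamma\le\frac87\ \text{ if }\eps\le\frac23,\qquad
\Gamma\le\frac{16}{15}\ \text{ if }\eps\le\frac12 .
\]
\end{lem}

\begin{proof}
For $0<y\le1$ take the least $\nu$ with $2^\nu y>1$. By \eqref{eq:double}, $W(y)\le2^{-\nu}\Gamma\le\Gamma y$. The bound $W(y)\le\Gamma y$ is trivial for $y>1$. Hence, for $0<y\le1$, also $W(y)\le\frac12W(\ell-2y)\le\Gamma(\ell/2-y)$. This proves \eqref{eq:side}.

Assume that $\Gamma>0$. By \eqref{eq:double}, the maximum is attained at some $y\in(1,\ell-1)$. Using \eqref{eq:adm} with $s=1$, we get
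\[
\Gamma\le1+\tfrac12\Gamma\bigl((y-1)+(\ell-y-1)\bigr)=1+\tfrac12\Gamma\eps,
\]
which is the first bound.

For the others put $w(\xi)=W(\ell\xi)$ and let $r\in\{\frac13,\frac38,\frac25\}$ satisfy $r\ell\le1$. Then $w(\xi)\le\frac12w(2\xi)=\frac12w(1-2\xi)$ for $0<\xi\le r$. In particular, $w\le\Gamma/2$ on $[0,r]$, and $w(\frac13),w(\frac16)\le0$. The maximum of $w$ is attained at a point $\xi_0=(1-\theta)/2$ with $0\le\theta<1-2r$. By \eqref{eq:adm} and symmetry,
\begin{equation}\label{eq:pair}
\Gamma\le1+\tfrac12\bigl(w(u)+w(u+\theta)\bigr)\qquad\text{whenever }\xi_0-r\le u<\xi_0 .
\end{equation}

\emph{Case $r=\frac13$.} The choice $u=\frac13-\theta$ gives $\Gamma\le1+\Gamma/4$.

\emph{Case $r=\frac38$.} Repeated doubling shows that $w\le\Gamma/4$ on $[0,\frac3{16}]\cup[\frac5{16},\frac38]$, and that $w\le\Gamma/8$ on $[0,\frac3{32}]\cup[\frac5{32},\frac3{16}]\cup[\frac5{16},\frac{11}{32}]$. Choose $u$ as follows:
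\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\theta&[0,\frac1{12}]&[\frac1{12},\frac18]&[\frac18,\frac7{48}]&[\frac7{48},\frac14)\\\hline
u&\frac16-\theta&\frac18-\frac\theta2&\frac3{16}&\frac13-\theta
\end{array}
\]
In each case $w(u)+w(u+\theta)\le\Gamma/4$, so \eqref{eq:pair} gives $\Gamma\le1+\Gamma/8$.

\emph{Case $r=\frac25$.} Now $w\le\Gamma/4$ on $[0,\frac15]\cup[\frac3{10},\frac25]$, and therefore $w\le\Gamma/8$ on $[\frac3{20},\frac15]\cup[\frac3{10},\frac7{20}]$. From $w(\frac15)\le\frac12w(\frac25)\le\frac14w(\frac15)$ we see that $w\le0$ at $\frac15$ and $\frac25$, and then also at $\frac1{10}$, $\frac3{10}$ and $\frac3{20}$. Choose
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\theta&[0,\frac1{20}]&[\frac1{20},\frac1{10}]&[\frac1{10},\frac3{20}]&[\frac3{20},\frac15)\\\hline
u&\frac3{20}&\frac1{10}&\frac15&\frac3{20}
\end{array}
\]
Then $w(u)\le0$ and $w(u+\theta)\le\Gamma/8$, so $\Gamma\le1+\Gamma/16$.
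\end{proof}

\section{Admissible functions --- binomial averages}\label{s3}

The proof of Theorem~\ref{th:key} is split into two propositions. The first bounds $K(m,\lambda)$ for each $m$, and the second tests these bounds against the Poisson law.

Put $d(0)=2$ and $d(m)=\E\delta(A/m)$ for $m\ge1$, where $A\sim B(m,\frac12)$. Thus $d(m)=2^{2-m}$ for odd $m$, and
\[
d(2)=\tfrac32,\quad d(4)=\tfrac78,\quad d(6)=\tfrac38,\quad d(8)=\tfrac{67}{128},\quad d(10)=\tfrac14,\quad\dots
\]
Put also
\[
x_m=\frac m\lambda-1,\qquad
\sigma=\begin{cases}1&\text{for }\lambda<8,\\ 9/8&\text{for }8\le\lambda<18,\\ \max\{1.4,\ 0.28\sqrt\lambda\}&\text{for }\lambda\ge18.\end{cases}
\]

\begin{prop}\label{p:K}
\begin{enumerate}
\item[(i)] If $m\le\lambda$, then $K(m,\lambda)\le-d(m)$.
\item[(ii)] For all $m$ we have $K(m,\lambda)\le m(m-1)/\lambda^2-2P(A\in\{0,m\})$.
\item[(iii)] If $\lambda\ge2$ and $\lambda<m\le3\lambda/2$, then $K(m,\lambda)\le\kappa+2\sigma x_m$.
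\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{l:basic}, since $V$ vanishes at the endpoints and $\E A(m-A)=m(m-1)/4$.

In (iii) the interval has length $2+\eps$, where $\eps=2x_m\in(0,1]$. Write $p_a=\binom ma2^{-m}$ and $J=\lfloor\lambda/2\rfloor+1$, and put
\[
P=\sum_{J\le a\le m-J}p_a,\qquad Z=2\sum_{1\le a<J}p_a\min\{2a,m-2a\},\qquad Y=P+\frac Z\lambda .
\]
By \eqref{eq:side}, every admissible $V$ satisfies
\begin{equation}\label{eq:GY}
\E V(2A/\lambda)-2\le\Gamma Y-2^{2-m}.
\end{equation}
Since $Z\le(1-P)m/2$, we have $Y\le P+\frac34(1-P)\le1$.

\medskip
\emph{The range $2\le\lambda<18$.} By Lemma~\ref{l:long}, $\Gamma\le\gamma(\eps)$, where $\gamma$ is the continuous function equal to
\[
1+\tfrac8{15}\eps,\qquad\tfrac{16}{15},\qquad\tfrac45(1+\eps),\qquad\tfrac43
\]
on $[0,\frac18]$, $[\frac18,\frac13]$, $[\frac13,\frac23]$, $[\frac23,1]$, respectively. It suffices to show that
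\[
H:=\gamma(\eps)Y-2^{2-m}-\sigma\eps\le\kappa .
\]
Fix $m$ and $J\in\{2,\dots,9\}$. This fixes $P$, $Z$ and $\sigma$, and $Y=P+Z(2+\eps)/(2m)$. Apart from the corners of $\gamma$,
\[
\frac{dH}{d\eps}\le\frac45\Bigl(P+\frac34(1-P)\Bigr)+\frac43\cdot\frac{1-P}4-\sigma<0 .
\]
Thus $H$ is at most its limit as $\lambda\uparrow\min\{m,2J\}$.

If $m=2J-1$, then $P=0$, and the limit is at most
\[
\E|m-2A|/m-2^{2-m}\le m^{-1/2}-2^{2-m}<\kappa .
\]
Otherwise $m=2J+r$ with $0\le r<J$, and the limit equals
\[
\frac{\gamma(r/J)}{2^m}\Biggl[\,\sum_{a=J}^{m-J}\binom ma+\frac1J\sum_{a=1}^{J-1}\binom ma\min\{2a,m-2a\}\Biggr]-\frac4{2^m}-\frac{\sigma r}J,
\]
where $\sigma=1$ for $J\le4$ and $\sigma=\frac98$ for $J\ge5$. If $J\ge5$ and $r/J\ge\frac34$, this is at most $\frac43-\frac{27}{32}<\kappa$. The remaining values, rounded up, are
\[
\begin{array}{c|ccccccc}
J\backslash r&0&1&2&3&4&5&6\\\hline
2&.375&.313\\
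3&.469&.433&.488\\
4&63/128&.483&.483&.453\\
5&.458&.469&.432&.439\\
6&.436&.465&.420&.445&.455\\
7&.407&.457&.439&.442&.460&.428\\
8&.387&.446&.445&.437&.462&.472\\
9&.366&.431&.448&.429&.459&.477&.483
\end{array}
\]
None of them exceeds $\kappa=0.4921875$.

\medskip
\emph{The range $\lambda\ge18$.} If $\eps>\frac12$, then Lemma~\ref{l:long} gives $\Gamma\le\kappa+1.4\eps$, and (iii) follows from $Y\le1$. If $\eps\le\frac12$, then $\Gamma\le\frac{16}{15}$, and it is enough to prove that
\begin{equation}\label{eq:goal}
Y\le0.4614+\frac{15\sigma}8\cdot\frac{m-\lambda}\lambda .
\end{equation}

Let $N=m+1\ge20$. We claim that
\begin{equation}\label{eq:gauss}
p_a\le\sqrt{\frac2{\pi(N-\frac12)}}\;e^{-(2a-m)^2/(2N)}\le\frac{0.809}{\sqrt N}\,e^{-(2a-m)^2/(2N)} .
\end{equation}
For the central terms this follows from the Wallis-type bound $\binom{2l}l4^{-l}\le(\pi(l+\frac14))^{-1/2}$ of \cite{Ka}; for odd $m$ one also uses $e^{1/N}\le(N+\frac12)/(N-\frac12)$. It passes to the other terms because, with $b=2a-m+1>0$,
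\[
\frac{p_{a+1}}{p_a}=\frac{N-b}{N+b}\le e^{-2b/N}.
\]

Put $j=J-1$, $D=m-2j$ and $z=D/\sqrt N$. Then $m-\lambda\le D<m-\lambda+2$. Since $\sum_{a\le j}(m-2a)p_a=(m-j)p_j$, we obtain
\[
Y\le P+\frac{2(m-j)}\lambda\,p_j\le(P+p_j)+\frac{2Dp_j}\lambda .
\]
By \eqref{eq:gauss}, the last term is at most $1.618\,ze^{-z^2/2}/\lambda\le0.982/\lambda$. The quantity $P+p_j$ is the trapezoidal sum of $p_j,\dots,p_{m-j}$. For $|u|\le\frac32$ we have $e^{-u^2/2}\le1-0.3u^2$, and the trapezoidal rule underestimates the integral of a concave function. Hence
\begin{equation}\label{eq:Y}
Y\le0.809\,(z-0.1z^3)+0.982/\lambda\qquad\text{if }z\le\tfrac32 .
\end{equation}

Next, $m-\lambda>z\sqrt\lambda-2$. Put $v=\max\{\lambda^{-1/2},\frac15\}\in[\frac15,18^{-1/2}]$. Considering $\lambda\le25$ and $\lambda\ge25$ separately, we find that the right side of \eqref{eq:goal} is at least
\[
0.4614+2.625\,zv-5.25\,v^2 .
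\]
For $z>\frac32$ this exceeds $1$, so \eqref{eq:goal} holds. For $z\le\frac32$, in view of \eqref{eq:Y}, it remains to check that
\[
0.809\,(z-0.1z^3)-2.625\,zv+6.232\,v^2\le0.4614 .
\]
The left side is convex in $v$. Its maximum over $z\ge0$ is below $0.455$ for $v=\frac15$ and below $0.459$ for $v=18^{-1/2}$. This proves \eqref{eq:goal}.
\end{proof}

Now let
\[
\pi_m=e^{-\lambda}\frac{\lambda^m}{m!},\qquad k=\lfloor\lambda\rfloor+1,\qquad q=\lfloor3\lambda/2\rfloor,\qquad\sigma_0=\min\{\sigma,1.4\},
\]
and define
\[
\Psi_m=0\quad(k\le m\le q),\qquad\Psi_m=\frac{m(m-1)}{\lambda^2}-\kappa-2\sigma_0x_m\quad(m>q).
\]
For $\lambda\ge2$, Proposition~\ref{p:K} gives
\begin{equation}\label{eq:right}
K(m,\lambda)\le\kappa+2\sigma x_m+\Psi_m\qquad(m\ge k).
\end{equation}

\begin{prop}\label{p:Poisson}
For every $\lambda>\frac83$ there is $R>0$ such that $2\sigma_0+R\le3$ and, with $\alpha=2\sigma+R$,
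\begin{gather}
\sum_{m\ge k}\pi_m(\Psi_m-Rx_m)\le0,\label{eq:A}\\
\sum_{m=i}^{k-1}\pi_m\bigl(\kappa+d(m)+\alpha x_m\bigr)\ge0\qquad(i=0,\dots,k-1).\label{eq:B}
\end{gather}
\end{prop}

\begin{proof}
Put $\pi_{-1}=0$ and $w_m=\pi_m/\pi_{k-1}$. We use the identity $\pi_mx_m=\pi_{m-1}-\pi_m$ to telescope the sums.

\emph{Condition \eqref{eq:B}.} It says that $\alpha(1-w_{i-1})\le\sum_{m=i}^{k-1}(\kappa+d(m))w_m$. For $m<k$ the number $w_m$ is nonincreasing in $\lambda$, so it suffices to check this at $\lambda=k$. Thus \eqref{eq:B} holds whenever $\alpha\le G_k$, where
\[
G_k=\min_{0\le i<k}\frac{\sum_{m=i}^{k-1}(\kappa+d(m))\bar w_m}{1-\bar w_{i-1}},\qquad
\bar w_m=\frac{(k-1)!}{m!\,k^{k-1-m}},\quad\bar w_{-1}=0 .
\]

\emph{Condition \eqref{eq:A}.} Summing the series, we find that it says $R\ge R_0$, where
\[
R_0=w_q\Bigl[(1-\kappa)\tau+\frac q\lambda+1-2\sigma_0\Bigr],\qquad
\tau=\sum_{i\ge1}t_i,\quad t_i=\frac{\lambda^i}{(q+1)\cdots(q+i)} .
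\]

Suppose first that $\lambda<12$. On an interval where $k$ and $q$ are constant, $R_0$ is a positive multiple of
\[
\lambda^{q-k}\bigl[(1-\kappa)\lambda\tau+q-(2\sigma-1)\lambda\bigr],\qquad q\ge k .
\]
As $\lambda\ge2q/3$, the derivative $(\lambda\tau)'\ge2t_1+3t_2+4t_3$ exceeds $2.1$ for $q\ge4$ and exceeds $3$ for $q\ge12$. So the bracket is increasing, and $\max\{R_0,0\}$ is nondecreasing on the interval. To bound $R_0$ for $k-1\le\lambda<k$ we therefore need only its left limits at $k$ and at the multiple of $\frac23$ in $(k-1,k)$. For $k=3$ only the first limit is needed.

Suppose next that $\lambda\ge12$. By the concavity of the logarithm,
\[
\log\frac1{w_q}=\sum_{i=k}^q\log\frac i\lambda\ge\int_{k-1/2}^{q+1/2}\log\frac u\lambda\,du
\ge0.108\lambda-\frac12\log\frac32-\frac1{8\lambda-4}.
\]
Since $\tau\le2$ and $q/\lambda\le\frac32$, it follows that
\begin{equation}\label{eq:R0}
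R_0\le(3.516-2\sigma_0)\,e^{0.214-0.108\lambda}.
\end{equation}

For $k\le24$, these formulas give the following upper bounds $\alpha_k$ for $2\sigma+R_0$ and lower bounds for $G_k$:
\[
\begin{array}{c|cccccc}
k&3&4&5&6&7&8\\\hline
\alpha_k&2.67&2.76&2.74&2.72&2.66&2.63\\
G_k\ge&4.20&3.65&3.69&3.12&2.99&2.65\\[1.5ex]
k&9&10&11&12&13\text{--}18&19\text{--}24\\\hline
\alpha_k&2.70&2.68&2.63&2.61&2.68&2.93\\
G_k\ge&2.92&2.72&2.81&2.68&2.78&3.00
\end{array}
\]
The closest case is $k=8$. There the limits of $R_0$ at $\frac{22}3$ and $8$ are below $0.625$ and $0.602$. The quotients defining $G_8$, for $i=7,6,\dots,0$, are at least
\[
4.18,\quad3.73,\quad2.86,\quad2.82,\quad2.655,\quad2.655,\quad2.658,\quad2.658 .
\]
In every column $\alpha_k\le\min\{G_k,3\}$, so we can take $R=\alpha_k-2\sigma$.

For $k\ge25$ take $R=0.067$, which is allowed by \eqref{eq:R0}. Then $2\sigma_0+R\le3$ and $\alpha\le0.56\sqrt k+0.067$. The denominator in $G_k$ equals $\sum_{m=i}^{k-1}(1-m/k)\bar w_m$, and $1-m/k$ decreases in $m$. So if we discard $d(m)$, the minimum is attained at $i=0$, and
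\[
G_k\ge\kappa\sum_{m<k}\bar w_m=\kappa\Bigl(\frac{k!\,e^k}{2k^k}-\vartheta_k\Bigr).
\]
Here $\vartheta_k$ is Ramanujan's sequence, defined by $e^k/2=\sum_{m<k}k^m/m!+\vartheta_kk^k/k!$. It satisfies $\vartheta_k\le\frac13+\frac4{135k}$ by \cite{FGKP}. Stirling's formula now gives $G_k\ge0.616\sqrt k-0.168\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
Let first $\lambda\le\frac83$, and given $M$ let $A\sim B(M,\frac12)$. If $M\sim B(n,p)$, then
\[
P(0<A<M)=1-2(1-\tfrac p2)^n+(1-p)^n\le\bigl(1-(1-\tfrac p2)^n\bigr)^2\le(1-2^{-\lambda})^2<0.71 .
\]
If $M$ is Poisson, this probability is $(1-e^{-\lambda/2})^2$, which obeys the same bound. In both cases $\E M(M-1)\le\lambda^2$. Proposition~\ref{p:K}(ii) yields $\E K(M,\lambda)\le1-2\cdot0.29<\kappa$.

Now let $\lambda>\frac83$. If $M\sim B(n,1)$, then $M=\lambda$ and Proposition~\ref{p:K}(i) applies. Otherwise put $\rho_m=P(M=m)/\pi_m$. In the Poisson case $\rho_m\equiv1$. In the binomial case
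\[
\frac{\rho_{m+1}}{\rho_m}=\frac{n-m}{n-\lambda}\quad(0\le m\le n),\qquad\rho_m=0\quad(m>n).
\]
So $\rho_m$ is nondecreasing for $m\le k-1$ and nonincreasing for $m\ge k$.

Take $R$ and $\alpha$ from Proposition~\ref{p:Poisson}. The sequence $\Psi_m-Rx_m$ is nonpositive for $k\le m\le q$. For $m>q$ its increments are
\[
\frac{2m}{\lambda^2}-\frac{2\sigma_0+R}\lambda>0,
\]
so it changes sign only once. By \eqref{eq:right}, \eqref{eq:A} and part (a) of the Crossing Lemma,
\[
\sum_{m\ge k}P(M=m)\bigl(K(m,\lambda)-\kappa-\alpha x_m\bigr)\le0 .
\]
By Proposition~\ref{p:K}(i), \eqref{eq:B} and part (b) of the Crossing Lemma, the corresponding sum over $m<k$ is nonpositive too. Adding the two sums and using $\E x_M=0$ completes the proof.
\end{proof}

\section{The best constant for Bernstein polynomials}\label{s4}

We begin with the functions that force the value of $C$.

\begin{exmp}\label{ex}
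Let $0<\eta\le\frac1{32}$ and $h=\frac12-2\eta$. Put $g=b+u$, where
\[
b(y)=\min\Bigl\{1,\frac y\eta,\frac{1-y}\eta\Bigr\},\qquad
u(y)=\sum_{i=1}^7\Bigl(\frac{\delta(i/8)}2-\frac{|y-i/8|}\eta\Bigr)_{\!+}.
\]
The seven peaks of $u$ have disjoint supports and heights $\frac18,\frac14,\frac18,\frac12,\frac18,\frac14,\frac18$. Thus $0\le u\le\frac12$, the function $u$ is Lipschitz with constant $1/\eta$, and
\begin{equation}\label{eq:u}
2u(y)\le u(2y)\qquad(0\le y\le\tfrac12-\eta).
\end{equation}

We claim that $\omega_2(g,h)\le1$. Let $0<s\le h$, $y\pm s\in[0,1]$, and $T=2g(y)-g(y-s)-g(y+s)$. Since $b$ is concave and $0\le u\le\frac12$, we have $T\ge-1$.

For the upper bound, note that $[y-s,y+s]$ cannot meet both $[0,\eta)$ and $(1-\eta,1]$. By symmetry assume that $y+s\le1-\eta$, and put $a=y-s$. If $a\ge\eta$, then $b$ contributes nothing and $T\le2u(y)\le1$. If $a<\eta$, then $b$ contributes at most $b(y)-b(a)\le1-a/\eta$. Moreover $y<\frac12-\eta$, so \eqref{eq:u} gives
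\[
2u(y)\le u(2y)\le u(y+s)+a/\eta .
\]
Hence $T\le1$ in this case as well, and the claim is proved.

The polynomial $B_8g$ does not depend on $\eta$ and vanishes at $0$ and $1$. Also
\[
B_8g(\tfrac12)=\frac1{256}\Bigl(254+\frac{70}2+\frac{56}4+\frac{128}8\Bigr)=\frac{319}{256}.
\]
Therefore
\[
\omega_2(B_8g,h)\ge2B_8g(\tfrac12)-B_8g(2\eta)-B_8g(1-2\eta)\longrightarrow\frac{319}{128}\qquad(\eta\to0).
\]
\end{exmp}

\begin{thm}\label{th:main}
For all $f\in C[0,1]$, $n\in\mathbb N$ and $0<h\le\frac12$,
\[
\omega_2(B_nf,h)\le\frac{319}{128}\,\omega_2(f,h).
\]
The constant $319/128$ is best possible.
\end{thm}

\begin{proof}
Optimality follows from Example~\ref{ex}. For the inequality we may assume that $\omega_2(f,h)\le1$. Let $0<t\le h$ and $x\pm t\in[0,1]$, and put $\lambda=2nt$.

We use the standard realization of Bernstein polynomials by an empirical process. Take $n$ independent uniform points in $[0,1]$. Let $S$, $A$ and $M$ count those lying in $[0,x-t]$, $(x-t,x]$ and $(x-t,x+t]$, respectively. Then
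\begin{multline}\label{eq:coupling}
B_nf(x-t)-2B_nf(x)+B_nf(x+t)\\
=\E\Bigl[f\Bigl(\frac Sn\Bigr)-2f\Bigl(\frac{S+A}n\Bigr)+f\Bigl(\frac{S+M}n\Bigr)\Bigr].
\end{multline}
Here $M\sim B(n,2t)$ has mean $\lambda$, and the conditional law of $A$ given $(S,M)$ is $B(M,\frac12)$.

Condition on $S=i$ and $M=m\ge1$. Put $\ell=2m/\lambda$ and, for $0\le y\le\ell$,
\[
\varphi(y)=f(i/n+ty),\qquad V(y)=\varphi(0)+\varphi(\ell)-\varphi(y)-\varphi(\ell-y).
\]
The second differences of $\varphi$ with step at most $1$ are bounded by $1$, so $V$ is admissible. By the symmetry of $B(m,\frac12)$, the conditional expectation of the bracket in \eqref{eq:coupling} equals $\E V(2A/\lambda)$, which is at most $2+K(m,\lambda)$. For $m=0$ the bracket is $0=2+K(0,\lambda)$.

By Theorem~\ref{th:key}, the quantity \eqref{eq:coupling} is at most $2+\kappa=319/128$. The same argument applied to $-f$ bounds it from below.
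\end{proof}

\section{An extension to the Sz\'asz--Mirakyan operators}\label{s5}

For a continuous function $f$ on $[0,\infty)$ define $\omega_2(f,h)$ as before, with $x\pm t\in[0,\infty)$. If this modulus is finite, then $f(y)=O(y^2)$ as $y\to\infty$, so the following series converges:
\[
S_nf(x)=e^{-nx}\sum_{i\ge0}\frac{(nx)^i}{i!}f\Bigl(\frac in\Bigr).
\]

\begin{thm}
If $f\in C[0,\infty)$, $h>0$ and $\omega_2(f,h)<\infty$, then
\[
\omega_2(S_nf,h)\le\frac{319}{128}\,\omega_2(f,h)\qquad(n\in\mathbb N).
\]
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{th:main}, replace the $n$ uniform points by a Poisson process of intensity $n$ on $[0,\infty)$. Then \eqref{eq:coupling} holds with $S_n$ in place of $B_n$, and $M$ is Poisson with mean $\lambda=2nt$. The conditional law of $A$ is still $B(M,\frac12)$. The Poisson case of Theorem~\ref{th:key} gives the bound.
\end{proof}

We do not claim that the constant is optimal for these operators.

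\end{document}
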